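# Which sets of slopes give fibered Dehn fillings?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ni and Wang proved that the slopes along which a 3-manifold with torus boundary fills to a surface bundle form a sparse set. We determine exactly which sets occur. They are the unions of a finite set with finitely many lines $\{\alpha:\Delta(\alpha,\beta)=1\}$. Every nonempty set of this form is the set of fibered slopes of a one-cusped hyperbolic manifold with first Betti number three.

## 1. Introduction

All 3-manifolds are compact, connected and orientable. Let $M$ have boundary a torus $T$. Write $M(\alpha)$ for the Dehn filling along a slope $\alpha$, and put
$$\mathcal F(M)=\{\alpha : M(\alpha)\text{ fibers over the circle}\}.$$
The *rational longitude* of $M$ is the unique slope that vanishes in $H_1(M;\mathbb Q)$. The *line* of a slope $\beta$ is
$$L(\beta)=\{\alpha:\Delta(\alpha,\beta)=1\},$$
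where $\Delta$ is the geometric intersection number. Its only accumulation point in $\mathbb P(H_1(T;\mathbb R))$ is $\beta$.

**Previous results.** Ni and Wang [NW, Theorem 1.1 and Corollary 1.2] proved that $\mathcal F(M)$ is *sparse*, meaning that it has finitely many accumulation points. When $M$ is irreducible and the JSJ piece containing $T$ is hyperbolic, they showed more: $\mathcal F(M)$ agrees with a finite union of lines outside a finite set [NW, Proposition 3.6]. Their bound on the number of lines depends on the Thurston norm. Earlier, Leininger, Minsky, Souto and Taylor [LMST, Theorem 1.5] proved that in every sufficiently long fibered filling of a hyperbolic manifold, each core curve is transverse to the fibers or lies in a fiber.

These results give necessary conditions. They do not say which sets occur, or whether the number of lines, the number of remaining slopes, or the distances between them are universally bounded. We give a complete characterization.

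**Theorem 1.1.** *For a set $S$ of slopes on a torus $T$, the following are equivalent.*

1. *$S=\mathcal F(M)$ for some 3-manifold $M$ with $\partial M=T$.*
2. *$S$ is the union of a finite set and finitely many lines.*
3. *$S=\mathcal F(M)$ for some finite-volume hyperbolic 3-manifold $M$ with $\partial M=T$.*

*If these conditions hold and $\lambda\in S$, then the manifold in (3) can be chosen with $b_1(M)=3$ and rational longitude $\lambda$.*

The implication (1)⇒(2) sharpens the Ni–Wang theorem for all $M$. Its proof is a short variant of their method that avoids the JSJ decomposition. The main new result is (2)⇒(3), which shows that there is no further restriction.

**Corollary 1.2.** *Every finite set of slopes equals $\mathcal F(M)$ for some one-cusped hyperbolic $M$. A subset of $\mathbb P(H_1(T;\mathbb R))$ is the accumulation set of some $\mathcal F(M)$ if and only if it is finite and rational, and then $M$ can be taken hyperbolic.*

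So none of the universal bounds mentioned above exists, even when $b_1(M)=3$. The value 3 is optimal, since $\mathcal F(M)$ contains at most one line when $b_1(M)\le2$ (Section 3). Also, the finite exceptional set in [LMST, Theorem 1.5] can contain any prescribed slopes. Indeed, if $\mathcal F(M)$ is finite then no core lies in a fiber, and only the rational longitude can have a transverse core.

**Outline of (2)⇒(3).** Write $S=S_0\cup\dots\cup S_{m-1}$, where each $S_j$ is a point or a line. Section 4 constructs one compression body with $m$ *pairwise disjoint* systems of sutures, the $j$-th of which becomes a product after filling along any slope of $S_j$. Section 5 closes it up over an arrangement of geodesics in a 2-torus. This produces a plane of cohomology classes divided into sectors, one for each $S_j$. Section 6 removes the other cohomology classes, Section 7 excludes finitely many unwanted slopes, and Section 8 makes the manifold hyperbolic.

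The assembly from blocks and circle bundles is in the spirit of the shadow constructions of [CT]. Removing tori by gluing with large curve-graph distance is a standard device; compare [He].

## 2. Quoted results and knots in products

The Thurston seminorm is the maximum of finitely many integral linear forms [Th2]. A *chamber* is a maximal open cone on which it is linear. We regard $H_2(M)$ as a subgroup of $H_2(M,\partial M)$, with the restricted seminorm.

**(A)** [Th2] If a closed manifold is fibered, then all nonzero integral classes in some chamber are fibered. (For sphere and torus bundles the seminorm vanishes and every nonzero class is fibered.) A connected incompressible surface dual to a fibered class is a fiber.

**(B)** Let $M$ be irreducible with incompressible torus boundary. For all but finitely many $\alpha$, the manifold $M(\alpha)$ is irreducible [Ha], and $H_2(M)\to H_2(M(\alpha))$ preserves the seminorm ([Se, Theorem 3], based on [Ga, Corollary 2.4]).

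Let $F$ be a closed connected orientable surface. Let $K\subset F\times I$ be a knot with exterior $X$ and meridian $\mu$. Call $K$ *level* if it is isotopic into $F\times\{\frac12\}$. We have
$$H_1(X)=H_1(F\times\{0\})\oplus\mathbb Z\mu. \tag{2.1}$$
The *surface framing* of a level knot is the unique framing lying in the first summand.

**(C)** [Ni, Theorem 1.1] Suppose $\alpha\neq\mu$ and $X(\alpha)\cong F\times I$. Then either $K$ is level and $\alpha$ has distance one from its surface framing, or $K$ has a one-crossing diagram on $F$ and $\alpha$ is its blackboard framing.

**(D)** [ST, Theorem 0.1] If $\partial X(\alpha)$ is compressible, then $K$ is level and $\alpha$ is its surface framing.

Let $R$ be a compact connected orientable surface, and let $K\subset R\times I$ be a homotopically nontrivial knot.

- $K$ has *type $L(\beta)$* if it is level with surface framing $\beta$.
- $K$ has *type $\{\mu\}$*, where $\mu$ is its meridian, if its projection to $R$ is not homotopic to a curve with at most one double point.

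The type persists when $R$ is included $\pi_1$-injectively in a larger surface. For the second type, lift a homotopy to the cover corresponding to $\pi_1R$, whose interior is $R$ with open collars attached.

**Lemma 2.1.** *For $K\subset F\times I$ as above, put $\mathcal P(X)=\{\alpha:X(\alpha)\cong F\times I\}$.*

*(a) $\mathcal P(X)$ is a line or has at most three elements.*

*(b) If $K$ has type $S$, then $\mathcal P(X)=S$, and $\partial X(\alpha)$ is incompressible unless $S=L(\alpha)$.*

*Proof.* Suppose $K$ is level with surface framing $\beta$. Surgery along a slope in $L(\beta)$ reglues the product by a power of a Dehn twist, so $\mathcal P(X)=L(\beta)$ by (C). Part (b) now follows from (C) and (D).

For (a), if the core of some product filling is level, then $\mathcal P(X)$ is a line. Otherwise (C) shows that any two slopes of $\mathcal P(X)$ have distance one, so there are at most three. ∎

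## 3. Proof of (1)⇒(2)

Suppose first that $M$ is reducible. Write $M=Z\#M'$ with $Z\ne S^3$ closed and $M'$ irreducible. Fibered manifolds are prime, so $\mathcal F(M)$ is empty or equals $\{\alpha:M'(\alpha)=S^3\}$. By [GL], this set has at most one element unless $M'$ is a solid torus, in which case it is a line. If $M$ itself is a solid torus, then $\mathcal F(M)$ is a single slope.

Now let $M$ be irreducible with incompressible boundary. Let $E$ be the finite set consisting of the rational longitude and the exceptions in (B). For $\alpha\notin E$, the map $H_2(M;\mathbb Z)\to H_2(M(\alpha);\mathbb Z)$ is an isomorphism preserving the seminorm. We may assume $H_2(M)\neq0$, since otherwise $\mathcal F(M)\subset E$.

Choose a primitive class $z_i$ in each pair of opposite chambers of $H_2(M;\mathbb R)$. Represent it by a closed norm-minimizing surface $F_i\subset M$ with as few components as possible. Then no nonempty union of components of $F_i$ is null-homologous. Let $\mathcal F_i$ be the set of all slopes $\alpha$ for which $F_i$ is a fiber of $M(\alpha)$. By Lemma 2.1(a), each $\mathcal F_i$ is finite or a line. It therefore suffices to show
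$$\bigcup_i\mathcal F_i\ \subset\ \mathcal F(M)\ \subset\ E\cup\bigcup_i\mathcal F_i.$$

The first inclusion is clear. Let $\alpha\in\mathcal F(M)\setminus E$. By (A), some $z_i$ is fibered in $M(\alpha)$. The corresponding map $\pi_1M(\alpha)\to\mathbb Z$ has finitely generated kernel. It factors through a surjection onto the free fundamental group of the dual graph of $F_i$, so this graph has rank one. Since no union of components is null-homologous, the graph is a coherently oriented circle. Since $z_i$ is primitive, it has one edge.

Thus $F_i$ is connected. It is nonseparating and norm-minimizing in the irreducible manifold $M(\alpha)$, hence incompressible. By (A), $\alpha\in\mathcal F_i$. ∎

The rank of $H_2(M)$ is $b_1(M)-1$. So if $b_1(M)\le2$, there is at most one line.

The implication (3)⇒(1) is trivial. The empty set is realized by the exterior of the hyperbolic knot $5_2$: only its $0$-surgery has positive first Betti number, and its Alexander polynomial is not monic. The rest of the paper proves (2)⇒(3) for nonempty $S$.

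## 4. A compression body with prescribed product fillings

Let $B$ be a 3-manifold and $R\subset\partial B$ a connected subsurface with nonempty boundary. We call $(B,R)$ a *product* if it is homeomorphic to $(R\times I,R\times\{1\})$. The complementary subsurface is then homeomorphic to $R$, and $B$ is also a product with respect to it.

Suppose $\partial W=T\sqcup\partial_+W$ and $R\subset\partial_+W$. We say that $(W,R)$ *has type $S$* if, for some $\alpha\in S$, the pair $(W(\alpha),R)$ is a product in which the core has type $S$. Then $(W(\alpha'),R)$ is a product for every $\alpha'\in S$.

An *$n$-necklace* is a closed orientable surface cut by disjoint circles $c_i$, $i\in\mathbb Z/2n$, into connected *sides* $\Sigma_i$ with $\partial\Sigma_i=c_{i-1}\cup c_i$. We require opposite sides $\Sigma_i$ and $\Sigma_{i+n}$ to have the same genus $g_i\geq1$. The *halves* of the necklace are the subsurfaces
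$$R_j=\Sigma_{j+1}\cup\dots\cup\Sigma_{j+n}.$$

**Proposition 4.1.** *Let $m\ge3$, let each of $S_0,\dots,S_{m-1}$ be a singleton or a line, and let $\lambda$ be a slope. There is a compression body $W$, obtained from $T\times I$ by attaching 1-handles to $T\times\{1\}$, and an $m$-necklace structure on $\partial_+W$ with the following properties.*

*(a) $(W,R_j)$ has type $S_j$ for $0\le j<m$.*

*(b) Some $\zeta\in H^1(W;\mathbb Z)$ vanishes on $T$ and is nonzero on every $c_i$.*

*(c) Some $\psi\in H^1(W;\mathbb Z)$ satisfies $\psi|_T\neq0$ and $\psi(\lambda)=0$, and its restriction to $\partial_+W$ is dual to $w_0\cup w_m$. Here $w_i$ is an oriented nonseparating simple closed curve in $\Sigma_i$.*

*Proof.* **Step 1: subsurfaces of the right types.** Let $W_0$ be $T\times I$ with one 1-handle attached. Let $P$ be a pair of pants with $\pi_1P=\langle a,b\rangle$ and boundary curves $a$, $b$, $ab$. The curves $a$ and $b$, pushed into the handlebody $P\times I$, are cores of handles. So their exteriors are homeomorphic to $W_0$. The first of them is a level knot.

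Handle slides give a self-homeomorphism of $P\times I$ taking the second to a knot homotopic to $a^3b$. Simple closed curves in $P$ have homology class $0$, $\pm a$, $\pm b$ or $\pm(a+b)$. A curve with one double point is homologous to a sum of two of these, and $3a+b$ is not such a sum. So this knot has singleton type.

Every orientation-preserving mapping class of $T$ extends over $W_0$, and these classes act transitively on slopes. Hence there are pairs of pants $P_0,\dots,P_{m-1}\subset\partial_+W_0$ such that $(W_0,P_j)$ has type $S_j$. Their boundaries may intersect in a complicated way.

**Step 2: each edge switches at most once.** Choose a connected graph $G\subset\partial_+W_0$ containing a spine of each $P_j$ as a subgraph. By successively adding pendant edges, enlarge the $j$-th spine to a subgraph $G_j$ containing every vertex. A regular neighborhood of $G_j$ is isotopic to $P_j$.

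For $0<i<m$, an edge *leaves at time $i$* if it lies in $G_{i-1}$ but not in $G_i$. It *enters at time $i$* in the reverse situation. Both events are *switches*. Suppose an edge $e$ switches more than once, the last time being $i$.

- If $e$ leaves at time $i$, subdivide it into edges $e',e''$, and put the new vertex in every $G_j$. Let $e'$ behave like $e$ for $j<i$ and be present for $j\geq i$. Let $e''$ be present exactly for $j<i$. Where $e$ was present, both new edges are. Where $e$ was absent, exactly one is present, and it is pendant.
- If $e$ enters at time $i$, replace it by parallel edges $e',e''$. Let $e'$ behave like $e$ for $j<i$ and be absent for $j\ge i$. Let $e''$ be present exactly for $j\geq i$. Where $e$ was present, exactly one new edge is. Where $e$ was absent, neither is.

Neither operation changes the isotopy class of the neighborhood of any $G_j$. In both, $e'$ has one switch fewer than $e$, and $e''$ has a single switch. Repeating, we arrange that every edge switches at most once.

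All the $G_j$ have the same vertices and the same Euler characteristic. So equally many edges leave and enter at time $i$. We can raise this number by one: attach a new vertex by two parallel edges, one leaving and one entering at time $i$. We may therefore assume that the number is $2g_i$ with $g_i\geq1$.

Take $P_0$ to be a thin regular neighborhood of $G_0$. For a leaving edge $e$, let $a_e\subset P_0$ be the proper arc dual to $e$. For an entering edge $e$, let $a_e$ be the part of $e$ outside $P_0$. These are disjoint arcs with endpoints on $\partial P_0$. Thicken them to disjoint bands. After an isotopy, $P_j$ is obtained from $P_0$ by deleting the leaving bands, and adding the entering bands, of times at most $j$.

**Step 3: reordering the feet of the bands.** Choose disjoint intervals $J_s\subset\partial P_0$, one around each foot of each band. Add further intervals, if needed, so that every component of $\partial P_0$ contains one. Let $J'_s$ be the complementary intervals. Orient all of them as $\partial P_0$.

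Group the leaving edges of each time into pairs, and do the same for the entering edges. Arrange the $J_s$ in two cyclic lists. The first contains the feet of the leaving bands, and the second those of the entering bands. The four feet of a pair $e,e'$ are listed consecutively, in the order $e,e',e,e'$. Put the additional intervals anywhere.

Join the terminal point of each $J_s$ to the initial point of its successor by a new abstract arc $J''_s$. Then $\bigcup J''_s-\bigcup J'_s$ is a closed oriented 1-manifold. Let $Q$ be a connected oriented surface of genus one with this boundary. Define
$$W=W_0\cup\big(Q\times[-1,1]\big),$$
where $J'_s\times[-1,1]$ is glued to a thin bicollar of $J'_s$ in $\partial_+W_0$, with $J'_s\times[0,1]\subset P_0$. We have attached a handlebody along discs, so $W$ is a compression body.

Let $R'_j\subset\partial_+W$ be the union of $Q\times\{1\}$, the rectangles $J''_s\times[0,1]$, and the part of $P_j$ outside the bicollars. All the $P_j$ agree near the intervals $J'_s$. So if $(W_0(\alpha),P_j)$ is a product, then $(W(\alpha),R'_j)$ is the product over $P_j\cup Q$. The inclusion $P_j\subset P_j\cup Q$ is $\pi_1$-injective, because the gluing is along arcs. Hence $(W,R'_j)$ has type $S_j$.

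**Step 4: the necklace.** The boundary of $R'_0$ consists of two circles, one for each list. Call the first $c_0$ and the second $c_m$. For $0<i<m$, choose nested regular neighborhoods as follows:

- $O_i^+$ is a neighborhood in $R'_0$ of $c_0$ together with the leaving arcs of times at most $i$;
- $O_i^-$ is a neighborhood in the complement of $R'_0$ of $c_m$ together with the entering arcs of times at most $i$.

Because of the pattern $e,e',e,e'$, each $O_i^\pm$ has genus $g_1+\dots+g_i$ and exactly two boundary circles. Call the new circles $c_i$ and $c_{m+i}$, respectively.

Both $R'_0$ and its complement are connected, so the circles cut $\partial_+W$ into $2m$ connected sides. For $0<i<m$, the sides $\Sigma_i$ and $\Sigma_{m+i}$ have genus $g_i$. Since $R'_0$ is homeomorphic to its complement, $\Sigma_m$ and $\Sigma_0$ also have equal genus. This genus is positive, as they contain the handles of $Q\times\{\pm1\}$.

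The half $R_j$ is $R'_0$ with $O_j^+$ deleted and $O_j^-$ added. It differs from $R'_j$ only by collars. This proves (a).

**Step 5: the cohomology classes.** Take a proper arc in $Q$ from an arc $J''_s$ of the first list to one of the second. Its product with $[-1,1]$ is a disc missing $T$ and meeting $c_0$ once. All the $c_i$ are homologous, so the dual class proves (b).

Choose $f:W_0\to S^1$ whose class on $T$ is nonzero and vanishes on $\lambda$. The bands and the intervals $J_s$ form a union of disjoint contractible sets. After a homotopy, $f=1$ on them, and $f$ is independent of the second coordinate on each $J'_s\times[-1,1]$.

Put $f=1$ on the $J''_s$. The total degree of $f$ on $\partial Q$ is zero, because $\partial P_0$ is null-homologous. So $f$ extends over $Q$. Since $Q$ has genus one, we can choose the extension to have degree one on some closed curve. Extend over $Q\times[-1,1]$ by projection, and let $\psi$ be the class of $f$.

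After a homotopy on $\partial_+W$, we have $f=1$ on $O^\pm_{m-1}$. So $\psi|_{\partial_+W}$ is dual to a cycle in $\Sigma_0$ plus a cycle in $\Sigma_m$. Each cycle has intersection number $\pm1$ with a closed curve in its side, and is therefore primitive in the capped-off side. Represent it there by a nonseparating simple closed curve. Sliding this curve over the caps corrects its class by any multiple of the boundary class. This proves (c). ∎

## 5. Closing up

Fix a nonempty $S$ as in (2) and a slope $\lambda\in S$. Write $S=S_0\cup\dots\cup S_{m-1}$ as a union of singletons and lines, with $\lambda\in S_0$ and $m\geq3$. Repetitions are allowed. Let $W$ be given by Proposition 4.1.

Choose distinct primitive vectors $v_i\in\mathbb Z^2$, $i\in\mathbb Z/2m$, in cyclic order, with $v_{i+m}=-v_i$. Let $\gamma_i=\gamma_{i+m}$ be the closed geodesic of direction $v_i$ through the origin $o$ of $\mathbb T=\mathbb R^2/\mathbb Z^2$. These geodesics form a graph $\Gamma$ whose vertices are their intersection points. Its faces are discs. Every vertex has valence at least four and $o$ has valence at least six, so by Euler's formula there are at least two faces.

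Let $H_i$ be the surface of genus $g_i$ with one boundary circle. Choose distinct $\theta_1,\dots,\theta_m\in S^1$. In $\mathbb T\times S^1$, replace a thin tube around each $\gamma_i\times\{\theta_i\}$ by $H_i\times\gamma_i$, gluing the circles $\partial H_i\times\{\mathrm{pt}\}$ to meridians. Call the result $Y_0$. Collapsing the copies of $H_i$ to meridian discs and projecting gives a map $\pi:Y_0\to\mathbb T$.

Choose a small disc $D_p$ around each vertex $p$, such that $\partial D_p\times S^1$ meets the tubes in meridian discs. Put $B_p=\pi^{-1}(D_p)$. If $n$ geodesics pass through $p$, then $\partial B_p$ is an $n$-necklace. It has one side facing each edge at $p$, and one circle $\{q\}\times S^1$ between each two consecutive edges.

**For every half $R$ of $\partial B_p$, the pair $(B_p,R)$ is a product.** To see this, take a diameter of $D_p$ separating the edges that face $R$ from the others. The arcs $(\gamma_i\cap D_p)\times\{\theta_i\}$ are monotone for the signed distance to this diameter. So they form a braid in $(\text{annulus})\times I$. The exterior of the braid is a product, and it is filled in by the products $H_i\times I$.

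Let $N=Y_0\setminus\bigcup_p\operatorname{int}B_p$. The *blocks* are $W$ and the *ordinary blocks* $B_p$, $p\neq o$. A *gluing* $h$ consists of the following attaching maps, compatible with fixed orientations:

- each ordinary block is glued back to $N$ by a homeomorphism preserving every side;
- $W$ is glued in place of $B_o$ by a homeomorphism taking $\Sigma_i$ to the side facing $v_i$.

The result is a manifold $M_h$ with boundary $T$. The map $\pi|_N$ extends to $M_h$ and to all its fillings, by sending each block into its disc. It is surjective on $\pi_1$. So $\Pi=\pi^*H^1(\mathbb T;\mathbb Q)$ is a plane of classes vanishing on $T$.

Regard classes on $\mathbb T$ as linear forms $\ell$ on $\mathbb Z^2$. For $0\le j<m$, put
$$C_j=\{\ell:\ \ell(v_i)>0\text{ for }j<i\le j+m\}.$$
These are nonempty open sectors. The sectors $\pm C_j$ contain all but finitely many primitive integral forms.

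**Lemma 5.1.** *Let $h$ be any gluing and let $\ell\in C_j$ be primitive. Then $\pi^*\ell$ is dual to a closed connected surface $F\subset M_h$, and $M_h$ cut along $F$ is the exterior of a knot of type $S_j$ in $F\times I$.*

*Proof.* Changing the sizes and shapes of the discs and tubes does not change the manifold. Take the $D_p$ to be small congruent rectangles, centered at the vertices, whose tops and bottoms are level for $\ell$. Make them so flat that the geodesics enter through the bottoms and exit through the tops. Since $\ell(v_i)\neq0$, we may also take the meridian discs of the tubes to be level.

Then $\ell\circ\pi:N\to\mathbb R/\mathbb Z$ is a submersion. Each boundary component of $N$ consists of a level top, a level bottom and two vertical annuli. Up to isotopy, the top and bottom are complementary halves. At $o$, the top is $R_j$.

Choose $\alpha\in S_j$ as in the definition of the type of $(W,R_j)$. Then $W(\alpha)$ and all ordinary blocks are products with respect to their tops. So the submersion extends to a fibration of $M_h(\alpha)$.

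A level $F$ missing the blocks is a torus with some discs replaced by copies of the $H_i$. It is connected because $\ell$ is primitive. The manifold $W(\alpha)=R_j\times I$ is a subproduct of $F\times I$. The boundary circles of $R_j$ are nonseparating in the fiber, so $R_j$ is $\pi_1$-injective in it. Hence the core still has type $S_j$. ∎

Combining this with Lemma 2.1(b) and (A) gives the following.

**Corollary 5.2.** *For every gluing, $S\subset\mathcal F(M_h)$. If $\alpha\notin S$, if $\ell\in C_j$ is primitive, and if $\pi^*\ell$ is fibered in $M_h(\alpha)$, then $S_j=L(\alpha)$.* ∎

## 6. Controlling the homology

We want a gluing with the following property.

> **(H)** $b_1(M_h)=3$, and the rational longitude of $M_h$ is $\lambda$.

Property (H) implies $H^1(M_h(\alpha);\mathbb Q)=\Pi$ for every $\alpha\ne\lambda$.

Put $N'=Y_0\setminus\operatorname{int}B_o$. Fix a nonseparating simple closed curve $w\subset H_m$. Let $\psi'\in H^1(N')$ be dual to the annulus $w\times(\gamma_m\setminus \operatorname{int}D_o)$. Call a gluing *matched* if the ordinary blocks are glued by the identity, so that $M_h=N'\cup W$, and if $\psi$ and $\psi'$ agree on $\partial_+W$.

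Matched gluings exist. This follows from Proposition 4.1(c), since homeomorphisms of a side fixing its boundary act transitively on oriented nonseparating curves.

For a matched gluing, $\psi$ extends to a class on $M_h$, still denoted $\psi$. It is nonzero on $T$ and vanishes on $\lambda$. Hence $\lambda$ is the rational longitude and $b_1(M_h)=b_1(M_h(\lambda))\geq3$. A matched gluing stays matched when it is composed with a Dehn twist along a curve $a$ in a side of $W$ with $\psi(a)=0$.

**Lemma 6.1.** *Some matched gluing satisfies (H).*

*Proof.* Choose a matched gluing minimizing $b_1(Y)$, where $Y=M_h(\lambda)$. Let $a$ be a simple closed curve in a side of $W$ with $\psi(a)=0$. Twisting along $a$ changes $Y$ by a nontrivial surgery on $a$. If $[a]\neq0$ in $H_1(Y;\mathbb Q)$, then the meridian of $a$ is rationally null-homologous in the exterior of $a$, and the surgery lowers $b_1$. By minimality, $[a]=0$. Such curves span the kernel of $\psi$ on each $H_1(\Sigma_i;\mathbb Q)$.

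Now let $\xi\in H^1(Y;\mathbb Q)$. By the previous paragraph, $\xi$ vanishes on $\Sigma_1,\dots,\Sigma_{m-1}$ and is a multiple of $\psi$ on $\Sigma_m$. After subtracting that multiple of $\psi$, it vanishes on $R_0$. Since $\lambda\in S_0$, the pair $(W(\lambda),R_0)$ is a product. So $\xi$ vanishes on $W(\lambda)$, and hence on $\partial N'$.

The group $H_1(N')$ is generated by two loops projecting to a basis of $H_1(\mathbb T)$, a circle $\{q\}\times S^1$, and the groups $H_1(H_i)$. All but the first two loops are carried by $\partial N'$. After subtracting an element of $\Pi$, the class $\xi$ therefore vanishes on both $N'$ and $W(\lambda)$. These meet in a connected surface, so $\xi=0$. Thus $H^1(Y;\mathbb Q)=\Pi\oplus\mathbb Q\psi$. ∎

## 7. Excluding the framing slopes

By Corollary 5.2, the remaining slopes of concern are the $\beta$ with $S_j=L(\beta)$. The surface $F$ compresses in $M_h(\beta)$, so its class could be fibered with a fiber of smaller genus. We prevent this using the Alexander polynomial. Intersection numbers on surfaces are written $\langle\cdot,\cdot\rangle$.

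**Lemma 7.1.** *Let $k$ be a simple closed curve in a fiber of the mapping torus of $\varphi:F\to F$. Let $Y'$ be obtained by surface-framed surgery on $k$. If the class dual to $F$ is fibered in $Y'$, then the sequence $\langle\varphi^nk,k\rangle$, $n\geq1$, has a first nonzero term, and that term is $\pm1$.*

*Proof.* In the splitting (2.1), a class $y\in H_1(F\times\{1\})$ equals $y\pm\langle y,k\rangle\mu$, and the surgery kills $k$. By Mayer–Vietoris, the first homology of the infinite cyclic cover of $Y'$ has the square presentation matrix
$$\begin{pmatrix}1-x\varphi_*&k\\ \pm\langle\,\cdot\,,k\rangle&0\end{pmatrix}$$
over $\mathbb Z[x^{\pm1}]$. Its determinant is
$$\pm\det(1-x\varphi_*)\sum_{n\ge1}\langle\varphi^nk,k\rangle\,x^n .$$
If the class is fibered with monodromy $\varphi'$, this equals $\pm x^d\det(1-x\varphi'_*)$ for some $d$. Now compare the lowest coefficients. ∎

We compute this sequence for all $\ell$ in a sector at once. For a side $\Sigma$ of a necklace, let $V(\Sigma)$ be $H_1(\Sigma)$ modulo its boundary class. Put $V_i=V(\Sigma_i)$ for the sides of $W$. Follow $\gamma_i$ from $o$ in the direction $v_i$ until it returns to $o$. The gluing maps, and the products $H_i\times I$ in $N$ and in the ordinary blocks, define an isomorphism
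$$\Phi_i:V_i\to V_{i+m}.$$

Fix $j$ with $S_j=L(\beta)$, and a product filling $W(\alpha)=R_j\times I$ with level core $k$. Put
$$V=\bigoplus_{j<i\le j+m}V_i.$$
This is an orthogonal sum, equal to $H_1(R_j)$ modulo its boundary class. Let $\kappa=\sum\kappa_i\in V$ be the class of $k$. The product structure gives an isomorphism $U:\bigoplus_{j<i\le j+m}V_{i+m}\to V$. Neither $\kappa$ nor $U$ depends on the gluing.

Let $\mathcal M\subset\mathbb Z^2$ be the monoid generated by $v_{j+1},\dots,v_{j+m}$. Over the ring of formal series $\sum_{u\in\mathcal M}f_ut^u$, define
$$\Theta=\sum_{j<i\le j+m}t^{v_i}\,U\Phi_i\operatorname{pr}_i,\qquad 
\Lambda=\sum_{u}\Lambda_ut^u=\big\langle(1-\Theta)^{-1}\kappa,\kappa\big\rangle ,$$
where $\operatorname{pr}_i:V\to V_i$ is the projection. For primitive $\ell\in C_j$, let $\Lambda^\ell\in\mathbb Z[[x]]$ be obtained by substituting $x^{\ell(u)}$ for $t^u$.

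**Lemma 7.2.** *Let $\varphi$ be the monodromy of the fibration of $M_h(\alpha)$ in Lemma 5.1. Then $\sum_{n\geq1}\langle\varphi^nk,k\rangle x^n=\pm\Lambda^\ell$.*

*Proof.* Work in the infinite cyclic cover $F\times\mathbb R$. It lies over a cylinder containing one lift $o_n$ of $o$ at each integer height $n$. Let $k_n$ be the corresponding lifts of $k$. Up to an overall sign, we must compute $\langle k_0,k_n\rangle$.

All necklace circles represent one class $\pm c\in H_1(F\times\mathbb R)$, and each $k_n$ lies in $c^\perp$. For every level missing the blocks, $c^\perp/\mathbb Zc$ is the orthogonal sum of copies of the groups $H_1(H_i)$, one for each crossing of that level with the lifted graph. Passing an ordinary vertex identifies each incoming summand with the outgoing summand on the same geodesic. So each segment from $o_n$ to $o_{n+\ell(v_i)}$ in the direction $v_i$ carries a single summand, and its two ends are related by $\Phi_i$. At $o_n$, the sum of the incoming summands is identified with the sum of the outgoing ones by $U$.

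Let $z_n\in V$ be the orthogonal projection of $[k_0]$ to the summands leaving $o_n$. Then $z_0=\kappa$. A segment from negative height to positive height carries no component of $[k_0]$. Hence, for $n\geq1$,
$$z_n=\sum_{i:\ \ell(v_i)\le n}U\Phi_i\operatorname{pr}_i z_{n-\ell(v_i)},\qquad \langle k_0,k_n\rangle=\langle z_n,\kappa\rangle ,$$
where $j<i\le j+m$ in the sum. Solving this recursion gives the formula. ∎

Call $j$ *relevant* if $S_j=L(\beta)$ with $\beta\ne\lambda$. The next property depends on the gluing only through the maps $\Phi_i$.

> **(N)** For every relevant $j$ and all but finitely many primitive $\ell\in C_j$, either $\Lambda^\ell=0$ or its lowest nonzero coefficient is not $\pm1$.

**Proposition 7.3.** *Some gluing satisfies both (H) and (N).*

*Proof.* Start with the matched gluing $h$ of Lemma 6.1. Consider each relevant $j$, and each $i\neq m$ with $j<i\le j+m$ and $\kappa_i\neq0$. Choose finitely many simple closed curves $a\subset\Sigma_i$ that span $V_i\otimes\mathbb Q$ and satisfy $\langle\kappa,a\rangle\neq0$. Let $a_1,\dots,a_r$ be all the chosen curves together with $w_m$.

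For $\mathbf n\in\mathbb Z^r$, let $h_{\mathbf n}$ be obtained by precomposing the attaching map of $W$ with the product of Dehn twists $\tau_{a_1}^{n_1}\cdots\tau_{a_r}^{n_r}$. Since $\psi(a_s)=0$ for all $s$, every $h_{\mathbf n}$ is matched.

The Mayer–Vietoris presentation of $H_1(M_{h_{\mathbf n}})$ has entries polynomial in $\mathbf n$. Take a largest minor $D(\mathbf n)$ that is nonzero at $\mathbf n=0$. If $D(\mathbf n)\neq0$, then $b_1\le3$, and so (H) holds.

Fix a relevant $j$. Each $\Lambda_u$ is a polynomial in $\mathbf n$. Let $\mathcal U$ be the set of $u$ for which this polynomial is nonzero. If $\mathcal U$ is empty, there is nothing to arrange for this $j$. Otherwise, Dickson's lemma gives a finite set $\mathcal U_0\subset\mathcal U$ with $\mathcal U\subset\mathcal U_0+\mathcal M$. All but finitely many primitive $\ell\in C_j$ are injective on $\mathcal U_0$. Such an $\ell$ attains its minimum on $\mathcal U$ at a unique point $u$, and $u\in\mathcal U_0$.

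*Claim: this polynomial $\Lambda_u$ is not constant.*

First note that $R_j$ contains $w_m$, and the complementary half contains $w_0$. Push $k$ to the top and to the bottom of $R_j\times I$. Both resulting curves are homologous in $W$ to $\beta$, and $\psi(\beta)\neq0$. Also $\Phi_mw_m=\pm w_0$, because the gluing is matched. Therefore
$$\langle\kappa,w_m\rangle\neq0,\qquad\langle U\Phi_mw_m,\kappa\rangle\neq0. \tag{7.1}$$

Define the *order* of a series as the minimum of $\ell$ on its support. At $\mathbf n=0$, put
$$\Lambda[y]=\big\langle(1-\Theta)^{-1}\Theta y,\kappa\big\rangle\qquad(y\in V).$$
Since $\langle\kappa,\kappa\rangle=0$, we have $\Lambda|_{\mathbf n=0}=\sum_i\Lambda[\kappa_i]$. For $a_s\subset R_j$, the derivative of $\Theta$ with respect to $n_s$ at $0$ is the map $y\mapsto\pm\langle y,a_s\rangle\Theta a_s$. Thus
$$\frac{\partial\Lambda}{\partial n_s}\Big|_{\mathbf n=0}=\pm\big\langle(1-\Theta)^{-1}\kappa,a_s\big\rangle\cdot\Lambda[a_s]. \tag{7.2}$$
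The first factor has constant term $\langle\kappa,a_s\rangle$.

Suppose $\Lambda_u$ is constant. Then the left side of (7.2) has order greater than $\ell(u)$. So does $\Lambda[a_s]$, whenever $\langle\kappa,a_s\rangle\neq0$. By the choice of the curves, $\Lambda[\kappa_i]$ has order greater than $\ell(u)$ for every $i\neq m$.

By the first part of (7.1), $\Lambda[w_m]$ also has order greater than $\ell(u)$. By the second part, its order is exactly $\ell(v_m)$. So $\ell(v_m)>\ell(u)$. Since $\Lambda[\kappa_m]$ is divisible by $t^{v_m}$, it too has order greater than $\ell(u)$. Summing over $i$ gives $\Lambda_u(0)=0$. Then $\Lambda_u$ is the zero polynomial, contradicting $u\in\mathcal U$. This proves the claim.

As $j$ and $\ell$ vary, only finitely many polynomials $\Lambda_u$ arise in this way. Choose $\mathbf n\in\mathbb Z^r$ at which $D$ and all the nonzero polynomials $\Lambda_u(\Lambda_u^2-1)$ are nonzero. Then $h_{\mathbf n}$ satisfies (H) and (N). ∎

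## 8. Hyperbolicity

A *Torelli modification* of a gluing composes its attaching maps with homeomorphisms that are supported in the sides and act trivially on the first homology of the necklaces. It does not change the maps $\Phi_i$. By Mayer–Vietoris, it does not change $H_1(T)\to H_1(M_h)$ either. So it preserves (H) and (N).

The *curve graph* of a side has as vertices the isotopy classes of essential nonperipheral simple closed curves, with edges for disjointness. By [MM], for any pseudo-Anosov map of the side and any two bounded sets in this graph, a high power of the map moves the first set off the second.

For each half $R$ of a block $B$, fix a manifold $\widehat B_R\supset B$ such that $(\widehat B_R,R)$ is a product. For an ordinary block, take $\widehat B_R=B$. For $W$, take a filling provided by Proposition 4.1(a); its core is homotopically nontrivial. In particular, every side is $\pi_1$-injective in its block.

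**Lemma 8.1.** *There is a bounded set $\mathcal C(\Sigma)$ in the curve graph of each side $\Sigma$ of each block $B$, with the following property. Let $A\subset B$ be a properly embedded incompressible annulus with boundary in the interiors of the sides. Then one of the following holds.*

*(i) $A$ is parallel into a side.*

*(ii) $A$ is parallel to an annular neighborhood in $\partial B$ of a necklace circle.*

*(iii) Each component of $\partial A$ is nonperipheral in its side $\Sigma$ and belongs to $\mathcal C(\Sigma)$.*

*Proof.* Let $\partial A=a\cup a'$, and let the necklace have $2n$ sides, so $n\geq2$.

Suppose first that $a$ and $a'$ do not lie in opposite sides. Then they lie in a common half $R$. In the product $\widehat B_R$, the annulus $A$ is incompressible, so it is parallel to an annulus $A'\subset R$ [Wa, Section 3].

If the region of parallelism lies in $B$, then (i) or (ii) holds. This is because the sides have positive genus, so $A'$ contains at most one necklace circle. Otherwise $B=W$ and the region contains the core of the filling. The core is then homotopic to a nonzero power of $a$. Since $\pi_1R$ is free, this determines $a$ and $a'$ up to isotopy in $R$. It also gives $\zeta(a)=\zeta(a')=0$, so neither curve is peripheral in its side. Put the finitely many curves arising in this way into the sets $\mathcal C(\Sigma)$.

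Now suppose $a\subset\Sigma_i$ and $a'\subset\Sigma_{i+n}$. Consider the half $R=\Sigma_{i+n}\cup\dots\cup\Sigma_{i-1}$. Its boundary circle $c_{i-1}$ is separated from $\Sigma_{i+n}$ by a side of positive genus. So $c_{i-1}$ is not homotopic into $\Sigma_{i+n}$ in $\widehat B_R$, nor therefore in $B$. The same argument, with another half, applies to $c_i$. Hence $a$ is nonperipheral, and by symmetry so is $a'$.

The product structure on $\widehat B_R$ identifies $\Sigma_i$ with a subsurface of $R$. Give $R$ a hyperbolic metric, and realize $\Sigma_i$ and $\Sigma_{i+n}$ with geodesic boundary. By the previous paragraph, $\Sigma_i\not\subset\Sigma_{i+n}$. The geodesic representing $a$ lies in the interior of both. So $\partial\Sigma_{i+n}$ meets $\Sigma_i$ in an essential arc or a nonperipheral curve $\delta$. This $\delta$ is disjoint from $a$ and can be chosen independently of $A$. The curves disjoint from $\delta$ form a bounded set, which we add to $\mathcal C(\Sigma_i)$. Treat $a'$ symmetrically. ∎

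**Proposition 8.2.** *Every gluing has a Torelli modification $h$ for which $M_h$ is hyperbolic.*

*Proof.* Take thin bands around the edges of $\Gamma$ containing the projections of the tubes. In each face $f$, let $D_f$ be the disc left after removing these bands and the discs $D_p$. Let $M^\circ$ be obtained from $M_h$ by removing the solid tori $D_f\times S^1$. These solid tori meet the blocks in annular neighborhoods of the necklace circles, and we may assume that the attaching maps respect these annuli.

Over the band of an edge $e$ lies a product $\Sigma_e\times I$. So $M^\circ$ consists of the blocks, glued in pairs along their slightly shrunken sides $\Sigma_e$. The blocks are irreducible and the sides are incompressible. Hence $M^\circ$ is irreducible, and the blocks are $\pi_1$-injective in it.

Each side contains two curves $a,b$ that together fill it, each bounding a one-holed torus. The map $\tau_a\tau_b^{-1}$ is pseudo-Anosov on the side [FM, Section 14.1] and acts trivially on the homology of the necklace. For each edge $e$, modify the gluing at one end by a high power of such a map, so that the two bounded sets given on $\Sigma_e$ by Lemma 8.1 become disjoint.

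We claim that every incompressible torus $Z\subset M^\circ$ is now boundary-parallel. Isotope $Z$ to meet the surfaces $\Sigma_e$ in as few curves as possible. If it misses them, it lies in a handlebody or in the compression body $W$, and so it is parallel to $T$.

Otherwise $Z$ is cut into annuli as in Lemma 8.1. By minimality, none has type (i). An annulus of type (iii) cannot be adjacent to one of type (ii), whose boundary is peripheral. It cannot be adjacent to one of type (iii), by the choice of gluing. So all the annuli have type (ii). Those that are outermost, toward $\partial M^\circ$, match up along the $\Sigma_e$ and form boundary-parallel tori. Since $Z$ is connected, it is one of these tori. This proves the claim.

The manifold $M^\circ$ is not Seifert fibered. Indeed, $\pi_1W$ is the free product of $\mathbb Z^2$ with a nontrivial free group. It has no nontrivial cyclic normal subgroup and is not virtually free, so it does not embed in the group of a Seifert manifold with boundary. By Thurston's hyperbolization theorem for Haken manifolds [Th1], $M^\circ$ is hyperbolic.

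It remains to fill the solid tori back in. For each edge $e$, let $a,a'$ be curves parallel to the two boundary circles of $\Sigma_e$. Modify the gluing at one end of $e$ by $(\tau_a\tau_{a'}^{-1})^{n_e}$. This is a Torelli modification, since $a$ and $a'$ are homologous. It does not change the homeomorphism type of $M^\circ$. It changes the filling slope on $\partial D_f\times S^1$ by $n_f$ times the class of $S^1$, where $n_f=\sum\pm n_e$ is summed over the edges around $f$.

There are at least two faces, so each face has an edge with a different face on its other side. Thus every $n_f$ is a nonzero linear form in the $n_e$, and we can make all the $|n_f|$ simultaneously as large as we like. By Thurston's hyperbolic Dehn surgery theorem [Th1], the filled manifold $M_h$ is then hyperbolic, with the single cusp $T$. ∎

**Proof of (2)⇒(3).** By Propositions 7.3 and 8.2, there is a gluing satisfying (H) and (N) for which $M=M_h$ is hyperbolic. By (H), $b_1(M)=3$ and $\lambda$ is the rational longitude. By Corollary 5.2, $S\subset\mathcal F(M)$.

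Suppose that $M(\beta)$ is fibered for some $\beta\notin S$. Then $\beta\neq\lambda$, so $H^1(M(\beta);\mathbb Q)=\Pi$. By (A), the class $\pi^*\ell$ is fibered for infinitely many primitive $\ell$. After changing signs, infinitely many of these lie in a single sector $C_j$. Corollary 5.2 gives $S_j=L(\beta)$, so $j$ is relevant. By Lemmas 7.1 and 7.2, the series $\Lambda^\ell$ has lowest nonzero coefficient $\pm1$ for all these $\ell$. This contradicts (N).

Hence $\mathcal F(M)=S$, which completes the proof of Theorem 1.1. ∎

## References

[CT] F. Costantino and D. Thurston, *3-manifolds efficiently bound 4-manifolds*, J. Topol. 1 (2008), 703–745.

[FM] B. Farb and D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.

[Ga] D. Gabai, *Foliations and the topology of 3-manifolds II*, J. Differential Geom. 26 (1987), 461–478.

[GL] C. Gordon and J. Luecke, *Knots are determined by their complements*, J. Amer. Math. Soc. 2 (1989), 371–415.

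[Ha] A. Hatcher, *On the boundary curves of incompressible surfaces*, Pacific J. Math. 99 (1982), 373–377.

[He] J. Hempel, *3-manifolds as viewed from the curve complex*, Topology 40 (2001), 631–657.

[LMST] C. Leininger, Y. Minsky, J. Souto and S. Taylor, *Weil–Petersson translation length and manifolds with many fibered fillings*, Adv. Math. 376 (2021), 107457.

[MM] H. Masur and Y. Minsky, *Geometry of the complex of curves I: hyperbolicity*, Invent. Math. 138 (1999), 103–149.

[Ni] Y. Ni, *Dehn surgeries on knots in product manifolds*, J. Topol. 4 (2011), 799–816.

[NW] Y. Ni and Z. Wang, *On the fiberedness of surgery 3-manifolds*, arXiv:2606.29268 (2026).

[Se] Z. Sela, *Dehn fillings that reduce Thurston norm*, Israel J. Math. 69 (1990), 371–378.

[ST] M. Scharlemann and A. Thompson, *Surgery on a knot in (Surface × I)*, Algebr. Geom. Topol. 9 (2009); theorem numbering as in arXiv:0807.0405.

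[Th1] W. Thurston, *Three dimensional manifolds, Kleinian groups and hyperbolic geometry*, Bull. Amer. Math. Soc. 6 (1982), 357–381.

[Th2] W. Thurston, *A norm for the homology of 3-manifolds*, Mem. Amer. Math. Soc. 59 (1986), no. 339, 99–130.

[Wa] F. Waldhausen, *On irreducible 3-manifolds which are sufficiently large*, Ann. of Math. 87 (1968), 56–88.
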